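\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Edge-Unfolding Thin Orthogonal Polyhedra\\ Without Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is open whether every orthogonal polyhedron has a grid edge-unfolding,
even for trees of boxes. We give unrefined edge-unfoldings for a class of
polyhedra made of boxes glued face to face. Bends and branchings may be
adjacent, provided the rectangle they share has at most two reflex edges.
The genus is unrestricted, provided each cycle of boxes contains a straight
run of three. The cuts are found in linear time and do not depend on the
dimensions of the boxes. Our nets pass through each tube twice. We show that
this cannot be avoided, and deduce that a single tube that cannot be passed
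twice would refute the edge-unfolding conjecture for polycubes.
\end{abstract}

\section{Introduction}
Damian, Flatland and O'Rourke~\cite{dfo} unfolded every orthogonal polyhedron
of genus zero along its vertex grid, allowing faces to be joined at single
points. They hoped that the point connections could be removed. Later
algorithms removed them at the price of \emph{refinement}, that is, of extra
cuts inside the gridfaces. The refinement was first exponential~\cite{eps},
then quadratic~\cite{delta}, and then linear~\cite{cy}, the last also for
genus two~\cite{g2}. Whether refinement is ever needed is unknown, even for
polycubes~\cite{zip}.

Unrefined unfoldings are known for special shapes; see~\cite{dm} for a recent
list. The closest to ours are built of boxes. Orthotubes, which are paths of
boxes, need no refinement~\cite{biedl,dk}. Neither do well-separated
orthotrees, in which no two bends or branchings are adjacent~\cite{dfmo}.
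For polycube trees without the separation condition, Damian and
Flatland~\cite{df} use a $4\times4$ refinement and ask whether it can be
avoided. In higher genus, well-separated orthographs have been unfolded with a
$2\times1$ refinement~\cite{hcy}, and one-layer polycubes with unit holes
without refinement~\cite{lpw}.

Our main result, whose terms are defined in Sec.~\ref{sec:defs}, is the
following.

\begin{theorem}\label{thm:main}
Let $O$ be a thin box complex such that
\begin{enumerate}
\item[(A)] every neck shared by two junctions has at most two reflex edges, and
\item[(B)] every cycle of the dual graph contains three consecutive connectors.
\end{enumerate}
Then $O$ has a monotone edge-unfolding. Its cuts depend only on how the boxes
are glued, and can be found in time linear in the number of boxes.
\end{theorem}

For trees, condition (B) is vacuous. The theorem then covers orthotubes with
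a manifold surface, well-separated orthotrees, and trees with arbitrarily long
chains of adjacent bends and branchings. It also applies to the polycube
obtained from any finite connected subgraph of the cubic lattice by replacing
each vertex with a cube and each edge with a row of three cubes. Such a
polycube may have any genus and may be knotted.

We do not settle the general question, nor the question for all trees: necks
with three or four reflex edges between two junctions remain open. Our one
result about arbitrary polycubes is a reduction (Theorem~\ref{thm:pipe}).

Laying out strips side by side is standard in this subject~\cite{biedl,dfo},
and so is visiting a subtree by a forward and a return path~\cite{dfo,df}.
The merging of closed curves in Sec.~\ref{sec:genus} is the classical
switching argument for Euler tours~\cite{kotzig}. What we add is a set of
routes through a single box that use whole faces only and fit together under
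condition~(A).

\section{Definitions}\label{sec:defs}
A \emph{box complex} $O$ is a finite set of at least two axis-parallel boxes,
any two of which are disjoint or meet in a common face, edge or vertex. We
require the boundary of their union to be a 2-manifold. A face shared by two
boxes is a \emph{neck}, and every other face of a box is \emph{open}. The
\emph{dual graph} $G$ has a node for each box and an arc for each neck, and is
required to be connected. If the boxes are unit cubes, $O$ is a
\emph{polycube}.

The complex is \emph{thin} if no edge belongs to four boxes. The manifold
condition then implies that the boxes around an edge are consecutive. The edge
is convex, flat or \emph{reflex} according as there are one, two or three of
them. Thus an edge of a neck is reflex exactly when one of the two boxes at
that neck has a second neck containing the edge. By thinness, at most one of
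them does.

A box is a \emph{leaf} if it has one neck, a \emph{connector} if it has exactly
two and they are opposite, and a \emph{junction} otherwise. We name the faces
of a box $a,a',b,b',c,c'$, with primes marking opposite faces, and write $ab$
for the edge common to $a$ and $b$. Up to renaming there are seven kinds of
junction, listed by their necks:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
bend   & $a,b$      & seesaw    & $a,a',b,c$\\
tee    & $a,a',b$   & five-way  & all but $c'$\\
tripod & $a,b,c$    & six-way   & all faces\\
cross  & $a,a',b,b'$ & &
\end{tabular}
\end{center}
The necks $a,a'$ of a tee are its \emph{arms}, and $b$ is its \emph{stem}.

An \emph{edge-unfolding} is a spanning tree of the adjacency graph of the open
faces whose planar layout, the \emph{net}, has no overlapping interiors. As
in~\cite{dfo}, the boundary of the net may touch itself. The net is
\emph{monotone} if every vertical line that meets it does so in one segment.

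When $G$ is a tree, we may first merge every connector with any connector or
leaf glued to it. Unless a single box remains, every neck then has a reflex
edge and so is coplanar with an open face. Hence every box edge lies on the
vertex grid, and Theorem~\ref{thm:main} yields a grid edge-unfolding in the
sense of~\cite{dfo}.

\section{One Strand vs.\ Two}\label{sec:pipe}
It is tempting to unfold a tree by hanging the net of each subtree from a
single edge of its parent. An area count shows that this cannot work in
general.

A \emph{pipe} is a polycube of genus zero, not necessarily thin, with at least
two layers in the $x$-direction, whose first and last layers each consist of
one cube, both on a line parallel to the $x$-axis. Its \emph{sleeve} is its
surface minus the two outer end faces. The four lateral faces of either end
cube form an \emph{end ring}. A pipe is \emph{passable} if the squares of its
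sleeve can be partitioned into trees such that
\begin{enumerate}
\item each tree lays out without overlap,
\item each tree meets an end ring, and
\item at least two of the trees meet both end rings.
\end{enumerate}

\begin{theorem}\label{thm:pipe}
For every pipe $V$ there is a polycube of genus zero, containing copies of
$V$, every edge-unfolding of which induces such a partition on one of the
copies. Consequently, if some pipe is not passable, then some polycube of
genus zero has no edge-unfolding.
\end{theorem}

\begin{proof}
Place unit cubes, called hubs, at the points of an $M\times M\times M$ lattice
whose spacing is large compared with $V$. Choose a spanning tree of the lattice
of diameter at most $6M$: one line in the $x$-direction, the $y$-lines through
its points, and the $z$-lines through theirs. Realize each arc of this tree by
a straight row of cubes with a copy of $V$ inserted in its middle. The result
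has genus zero. Removing the sleeves from its surface leaves one region around
each hub. Every region and every sleeve has a number of squares bounded in
terms of $V$ alone.

Let $T$ be an edge-unfolding. Its restriction to a sleeve is a forest with
properties 1 and~2. Suppose that property~3 fails for every sleeve. Then no
path in $T$ crosses a sleeve twice from end to end. Indeed, two such crossings
would lie in the same tree of the restriction, and together with the part of
the path between them they would create a cycle in $T$.

The hub regions visited by a path in $T$ therefore form a simple path in the
lattice tree, and the path in $T$ meets only sleeves adjacent to these regions.
So every path in $T$ has at most $CM$ squares, where $C$ depends only on $V$.
The net then lies in a disk of radius $CM+1$, but its area is at least $M^3$.
For large $M$ this is impossible.
\end{proof}

\section{Overview}
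Our unfoldings pass through every neck exactly twice. The steps are:
\begin{enumerate}
\item Choose two edges of each neck, its \emph{ports}.
\item In each box, partition the open faces into straight strips, and draw a
closed curve that crosses each strip sideways and each neck from port to port.
\item Splice these curves at the necks. For a tree this gives one closed curve.
In higher genus, reroute some connectors to obtain one.
\item Lay out the strips from left to right in the order of the curve.
\end{enumerate}
We treat trees first.

\section{The Tree Algorithm}

\subsection{Tours}
Fix a box. An \emph{$a$-strip} is a set of one, two or three open faces that
are consecutive in the cycle $b,c,b',c'$. It unfolds to a rectangle. One
\emph{side} of this rectangle consists of the edges that the strip shares with
$a$, and the opposite side of those it shares with $a'$. We define $b$-strips
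and $c$-strips likewise. For a strip of one face, the choice of type is part
of the data.

A \emph{tour} of the box is a partition of its open faces into strips,
together with a set of \emph{marked} edges of the box, such that:
\begin{enumerate}
\item[(T1)] each neck has exactly two marked edges, called its ports;
\item[(T2)] each strip has exactly one marked edge on each side, and its faces
have no other marked edges;
\item[(T3)] the graph whose nodes are the necks and strips, and whose arcs are
the marked edges, is a single cycle.
\end{enumerate}
We picture a tour as a closed curve on the box through the midpoints of the
marked edges.

\begin{lemma}\label{lem:ring}
A connector or a leaf has a tour with any prescribed ports. If the necks of a
connector are $a,a'$ and the ports are $ab,ab'$ and $a'c,a'c'$, then it has two
tours, which match the ports of $a$ with those of $a'$ in the two possible ways.
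\end{lemma}

\begin{proof}
Consider a connector with necks $a,a'$. Let $P$ be the two faces of the cycle
$b,c,b',c'$ that contain the ports of $a$, and $Q$ the two that contain the
ports of $a'$. We must split the cycle into two arcs, each containing exactly
one member of $P$ and one of $Q$. These arcs are then the $a$-strips of a tour.

If $P$ and $Q$ have a face in common, take that face as one arc and the other
three as the second. If they are disjoint, split the cycle into two pairs of
adjacent faces so that the members of $P$ are separated. When $P=\{b,b'\}$ and
$Q=\{c,c'\}$, both splittings into adjacent pairs work, and they give the two
matchings.

For a leaf with neck $a$, do the same with $Q=\{b,b'\}$, and let the open face
$a'$ be a $b$-strip with marked edges $a'b$ and $a'b'$.
\end{proof}

\begin{lemma}\label{lem:junction}
Every junction has a tour. Moreover:
\begin{enumerate}
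\item[(i)] For any open faces $p,q$ of a tee, there is a tour with ports
$ab,ap$ on the arm $a$ and ports $a'b,a'q$ on the arm $a'$.
\item[(ii)] For a bend, let $p\in\{b',c,c'\}$ and $q\in\{a',c,c'\}$ with
$p\ne q$. There is a tour with ports $ab,ap$ on $a$ and ports $ab,bq$ on $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bend, put $a'$ in a $b$-strip and $b'$ in an $a$-strip. Add each of $c$
and $c'$ to one of these strips, so that $q$ lies in the first and $p$ in the
second. This is possible because $p\neq q$. Mark $ab$, $bq$, $a'b'$ and $pa$.
The $b$-strip has $bq$ on one side and $a'b'$ on the other, and the $a$-strip
has $a'b'$ on one side and $pa$ on the other. This proves (ii).

The remaining tours are in the table, where $[\,\cdot\,]_a$ denotes an
$a$-strip and $[\,\cdot\,]_b$ a $b$-strip. The marked edges are listed in
cyclic order, so (T1)--(T3) can be read off. The first row proves (i).
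\begin{center}
\begin{tabular}{lll}
junction & strips & marked edges\\ \hline
tee      & $[c\,b'\,c']_a$            & $ab,\ ba',\ a'q,\ pa$\\
tripod   & $[a'\,c']_b,\ [b']_a$      & $ac,\ cb,\ ba',\ a'b',\ b'a$\\
cross    & $[c]_a,\ [c']_b$           & $ac,\ ca',\ a'b,\ bc',\ c'b',\ b'a$\\
seesaw   & $[b'\,c']_a$               & $ab,\ bc,\ ca',\ a'b',\ b'a$\\
five-way & $[c']_a$                   & $ab,\ bc,\ cb',\ b'a',\ a'c',\ c'a$\\
six-way  & none                       & $ab,\ bc,\ ca',\ a'b',\ b'c',\ c'a$
\end{tabular}
\end{center}
\end{proof}

\subsection{Selecting Ports}
Tours of the boxes are \emph{compatible} if the two boxes at each neck give it
the same ports. The only obstacle to compatibility will be the case $p=q$
missing from Lemma~\ref{lem:junction}(ii), and the manifold condition excludes
it.

\begin{lemma}\label{lem:bend}
In a bend with necks $a,b$, the edges $ac$ and $bc$ are not both reflex. The
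same holds for $ac'$ and $bc'$.
\end{lemma}

The proof is in the Appendix.

\begin{lemma}\label{lem:ports}
If (A) holds, the boxes of $O$ have compatible tours. The ports of any neck
that does not belong to a junction may be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Consider a neck shared by two junctions. Every neck of a junction is adjacent
to another neck of that junction, so each of the two boxes contributes at least
one reflex edge. These edges are distinct by thinness, and by (A) each box
contributes exactly one. We take these two edges as the ports.

In the list of junctions, a neck adjacent to exactly one other neck is a neck
of a bend or an arm of a tee. So ports have been prescribed only at such necks.
In the notation of Lemma~\ref{lem:junction}, the ports prescribed at $a$ are
$ab$, the box's own reflex edge, and $ap$, the one contributed by its neighbor.
The face $p$ is open by thinness.

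Part (i) of that lemma now gives a tour of each tee with its prescribed ports.
For a bend with ports prescribed at both necks, $p\neq q$ by
Lemma~\ref{lem:bend}. If nothing is prescribed at $a$, take $p=b'$, and if
nothing is prescribed at $b$, take $q=a'$. In all cases part (ii) applies.
Give each other junction its tour from the table.

This fixes the ports of all necks of junctions. Choose the remaining ports at
will, and apply Lemma~\ref{lem:ring} to the connectors and leaves.
\end{proof}

\subsection{Unfolding Strips into a Net}
Take compatible tours. We claim that an edge of the surface is marked for one
of its two incident open faces if and only if it is marked for the other. At a
convex edge the two faces belong to the same box. At a flat edge the claim is
compatibility at the neck containing it. At a reflex edge it is compatibility
at the two necks of the middle box. By (T2), each marked edge therefore lies on
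a side of each of the strips containing these two faces.

In terms of curves, the two tours at a neck contain the same segment from port
to port, and we delete it from both. What remains is a family of closed curves
on the surface. Each strip is crossed exactly once, from one side to the other.

\begin{lemma}\label{lem:net}
If this family is a single closed curve, then $O$ has a monotone edge-unfolding.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_m$ be the strips in the order of the curve. Keep the edges
between consecutive faces of each strip. For $i<m$, keep the marked edge by
which the curve passes from $S_i$ to $S_{i+1}$. Cut all other edges. The kept
edges define a spanning tree of the open faces.

Lay out $S_1$ with its sides vertical and its exit edge on the right.
Inductively, $S_{i+1}$ is attached by one of its sides to the right side of
$S_i$. It is thus a rectangle with vertical sides, its left side lies on the
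line supporting the right side of $S_i$, and its exit edge is on its right.
The strips occupy consecutive vertical slabs with disjoint interiors, one
rectangle to a slab, and consecutive rectangles share an edge. So the layout
has no overlap and is monotone.
\end{proof}

Splicing two distinct closed curves along one common segment gives one closed
curve. If $G$ is a tree, we splice at one neck at a time, and each step joins
two curves that were distinct. We end with a single curve. With
Lemmas~\ref{lem:ports} and~\ref{lem:net}, this gives the unfolding of
Theorem~\ref{thm:main} for trees.

\section{The Algorithm for Arbitrary Genus}\label{sec:genus}
When $G$ has cycles, splicing may leave several curves. We use condition (B) to
merge them.

\subsection{Selecting Switches}
In each maximal run of at least three consecutive connectors, choose one
connector that is not at an end of the run, and call it a \emph{switch}. A cycle
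of $G$ that enters a run traverses all of it. So by (B), deleting the switches
from $G$ leaves a forest.

Neither neck of a switch belongs to a junction or to another switch. By
Lemma~\ref{lem:ports} there are compatible tours in which every switch has the
ports named in the second part of Lemma~\ref{lem:ring}. To \emph{flip} a switch
is to exchange its tour for the other one. This changes no port, so the tours
remain compatible.

\subsection{Merging the Curves}
Let $H$ be the multigraph with a node for each closed curve and an arc for each
switch, joining the curves that cross its two strips.

\begin{lemma}\label{lem:connected}
$H$ is connected.
\end{lemma}

\begin{proof}
Let $F$ be a tree of the forest left by deleting the switches. Splicing the
tours of $F$ at the necks inside $F$ gives a single closed curve. This curve
still contains a segment across each neck between $F$ and a switch. Removing
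these segments breaks it into a cyclic sequence of paths, each contained in one
of the closed curves on the surface.

Two consecutive paths end at the two ports of one such neck, so they continue
into the two different strips of a switch. Their curves are therefore equal or
adjacent in $H$. It follows that all curves meeting $F$, or a switch adjacent
to $F$, lie in one component of $H$. Since $G$ is connected, this component is
the same for all $F$.
\end{proof}

Suppose the two strips of a switch lie on different curves. Removing the strips
turns these curves into two paths, each with one end on either neck of the
switch. The other tour of the switch matches the ports in the other way, and so
joins the two paths into one closed curve. No other curve is affected.

Choose a spanning tree of $H$ and flip its switches one at a time. As the
chosen arcs form no cycle, each flip merges two different curves, and after the
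last flip one curve remains. Lemma~\ref{lem:net} then gives the unfolding of
Theorem~\ref{thm:main}.

\subsection{Algorithm Complexity}
Let $n$ be the number of boxes, given together with their necks. The ports and
the tour of a box are found in constant time from the box and its neighbors.
There are $O(n)$ strips and marked edges. Finding the switches, tracing the
curves, building $H$ and its spanning tree, and laying out the final curve each
take $O(n)$ time. Only the layout uses the dimensions of the boxes. This
completes the proof of Theorem~\ref{thm:main}.

\section{Further Work}
For trees, what remains is a neck with three or four reflex edges between two
junctions. The smallest example is a bend glued to the stem of a tee and
turning out of the tee's plane. The tours above disagree on the ports of this
neck, and strips that run across necks seem to be needed. In higher genus, it
would be good to weaken (B) to a single connector in each cycle.

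Theorem~\ref{thm:pipe} suggests a finite search for a counterexample to the
polycube conjecture: look for a pipe that is not passable. No tree satisfying
(A) is such a pipe. To see this, treat the two end faces as necks, so that the
end cubes become connectors. The tours then splice into one closed curve, and
removing its segments across the two end faces leaves two paths from end to
end. Each path unfolds as in Lemma~\ref{lem:net}.

\section{Appendix: Proof of Lemma~\ref{lem:bend}}
Suppose that $ac$ and $bc$ are both reflex. Put the origin at the vertex common
to $a,b,c$, and choose coordinates so that the bend occupies the octant
$(-,-,-)$, with outward normals $+x,+y,+z$ on $a,b,c$. Every box that contains
the origin has it as a vertex, so near the origin each octant is either full or
empty.

The octants $(+,-,-)$ and $(-,+,-)$ are full because $a$ and $b$ are necks. The
octant $(-,-,+)$ is empty because $c$ is open, and $(+,+,-)$ is empty because
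$ab$ does not belong to four boxes. Since $ac$ and $bc$ are reflex, $(+,-,+)$
and $(-,+,+)$ are full. Only $(+,+,+)$ is undetermined.

If it is empty, the positive $z$-axis is surrounded by two full and two empty
quadrants in alternation, and four open faces meet along it. If it is full, the
only empty octants are the opposite pair $(-,-,+)$ and $(+,+,-)$, and the
surface near the origin consists of two cones with a common apex. In neither
case is the surface a manifold. The statement for $c'$ follows by
reflection.\qed

\end{document}
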